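\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{{\mathrm E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill$\square$\medskip}

\title{Simple spectra of edge-independent random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a random graph on $n$ vertices in which each pair $\{i,j\}$ is joined independently with its own probability $p_{ij}\le 1/2$. Babai conjectured, and Tao and Vu proved, that $G(n,1/2)$ almost surely has no repeated eigenvalue. Luh--Vu and Lopatto--Luh extended this to sparse $G(n,p)$. Here we treat general $p_{ij}$, most of which may be zero. Let $\delta$ and $\Delta$ be the minimum and maximum expected degrees, let $\bar L$ be the expected Laplacian, and put $\sigma=(\lambda_{\max}(\bar L)-1)\Delta/\delta$. Assuming $\delta\gg(\Delta/\delta+\ln n)^{50}$, we prove that almost surely every repeated eigenvalue of $G$ has algebraic degree at most $\sigma+o(1)$. In particular, the spectrum is simple if $\sigma\le 1-\varepsilon$, and the constant $1$ is best possible. We also prove that a random subgraph of an arbitrary regular graph, with polylogarithmic expected degree, has no repeated non-zero eigenvalue. Neither result assumes expansion or connectivity. Applications include band matrices and random graphs with given expected degrees.
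\end{abstract}

\section{Introduction}
A real symmetric $n\times n$ matrix $M$ has {\em simple spectrum} if its eigenvalues $\lambda_1(M)\le\cdots\le\lambda_n(M)$ are distinct. When does the adjacency matrix of a random graph have this property? Simplicity makes each unit eigenvector unique up to sign, and isomorphism of graphs with simple spectrum can be tested in polynomial time \cite{bgm}. For matrices with a density the question is trivial. For graphs one has to exclude exact coincidences among discrete random variables.

Babai conjectured in the 1980s that $G(n,1/2)$ has simple spectrum almost surely, that is, with probability $1-o(1)$. Tao and Vu \cite{tv} proved this. Their theorem allows unequal edge probabilities, provided all of them are bounded away from $0$ and $1$. For dense random matrices, quantitative versions were obtained by Nguyen, Tao, and Vu \cite{ntv}, by Campos, Jenssen, Michelen, and Sahasrabudhe \cite{cjms}, by Luh, Vogel, and Yu \cite{lvy}, and by Song and Wang \cite{sw}. Luh and Vu \cite{lv} treated $G(n,p)$ with $np\ge n^{\varepsilon}$, and Lopatto and Luh \cite{ll} reached $np\gg\ln^{7+\varepsilon}n$. In all these models every off-diagonal entry is random, with comparable variance. For discrete band matrices of sublinear width, even invertibility was addressed only recently, by Han \cite{han}.

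We consider a general {\em edge-independent} random graph $G$ on $[n]$: distinct vertices $i,j$ are joined independently with probability $p_{ij}$. Write $A$ for the adjacency matrix, $\bar A=\E(A)$, and $\delta$, $\Delta$ for the least and largest expected degrees. Improving on Oliveira \cite{oli} and Chung--Radcliffe \cite{cr}, Lu and Peng \cite{lp} showed that $|\lambda_i(A)-\lambda_i(\bar A)|\le(2+o(1))\sqrt\Delta$ if $\Delta\gg\ln^4n$. The condition was later relaxed to $\Delta\gg\ln n$ \cite{bbk,lhy}. These results locate the eigenvalues but cannot separate them. To our knowledge, simplicity has not been proved for any general class of sparse host graphs.

It turns out that the parameters used in \cite{lp} also control multiplicities. Let $\bar L={\rm Id}-T^{-1/2}\bar AT^{-1/2}$, where $T$ is the diagonal matrix of row sums of $\bar A$, and set
$$R=\frac{\Delta}{\delta},\qquad \sigma=\big(\lambda_n(\bar L)-1\big)R .$$
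Note that $0<\sigma\le R$. Our first result is the following.

\begin{theorem}\label{t1}
Suppose that all $p_{ij}\le 1/2$ and $\delta\gg(R+\ln n)^{50}$. For large $n$, each of the following holds with probability at least $1-\exp(-\delta^{1/50})$.
\begin{enumerate}
\item[(a)] Every repeated eigenvalue of $A$ is an algebraic integer of degree less than $\sigma+\delta^{-1/50}$.
\item[(b)] If $\sigma\le 1-\delta^{-1/50}$ and $M_0$ is any deterministic real symmetric matrix, then $M_0+A$ has simple spectrum.
\end{enumerate}
For arbitrary $p_{ij}\in[0,1]$ the same is true with $\delta,R,\sigma$ computed not from $\bar A$ but from any {\em profile}, meaning a symmetric matrix $Q$ with zero diagonal and $0\le q_{ij}\le\min\{p_{ij},1-p_{ij}\}$.
\end{theorem}

The next theorem involves only the expected degrees.

\begin{theorem}\label{t2}
Fix $\varepsilon>0$ and suppose that $\delta\gg(R+\ln n)^{50}$.
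\begin{enumerate}
\item[(a)] If all $p_{ij}\le 1-\varepsilon$ and $R=1+o(1/\ln n)$, then almost surely every non-zero eigenvalue of $A$ is simple.
\item[(b)] If all $p_{ij}\le 1/2$, then almost surely every eigenvalue with $|\lambda|\ge(R+\ln n)^{17}$ is simple.
\end{enumerate}
\end{theorem}

Three examples show why the hypotheses take this form.
\begin{itemize}
\item Fix $r\ge1$ and disjoint sets with $|I|=a+2$, $|J|=a$. Use probability $1/(2r)$ between $I$ and $J$, $(r-1)/(2r)$ inside $J$, and $0$ inside $I$. Then $R\to r$ and $\sigma\to1$, while $0$ is always a repeated eigenvalue. So the threshold $\sigma=1$ is sharp for every degree ratio, and $0$ must be excluded in Theorem \ref{t2}(a).
\item Take $|I|=6a$ and $|J|=a$, with probability $1/2$ between $I$ and $J$ and on a perfect matching of $I$. Then $R\to6$, and almost surely $1$ has multiplicity at least $a/3$. So Theorem \ref{t2}(a) fails for bounded $R$.
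\item Take $n/\ln n$ disjoint copies of $G(\lfloor\ln n\rfloor,1/2)$. Many of them contain adjacent twins, so $-1$ is repeated. Thus the exponent $50$, which we have not optimized, cannot be lowered below $1$.
\end{itemize}

A first application is to bond percolation. For a host graph $F$, let $F_p$ be obtained by keeping each edge independently with probability $p$. Theorem \ref{t2}(a), and Theorem \ref{t1}(b) with $Q=\varepsilon pA(F)$, give the following.

\begin{theorem}\label{t3}
Fix $\varepsilon>0$. Let $F$ be any $r$-regular graph on $[n]$, and let $p\le1-\varepsilon$ satisfy $pr\gg\ln^{50}n$. Then almost surely $F_p$ has no repeated non-zero eigenvalue. If also $\lambda_1(A(F))\ge-(1-1/\ln n)r$, then almost surely $F_p$ has simple spectrum.
\end{theorem}

Other choices of $Q$ give simple spectrum in the following models.
\begin{itemize}
\item {\em Given expected degrees} \cite{clv}. Here $p_{ij}=w_iw_j/(n\bar w)\le1/2$, where $\bar w$ is the average weight. A constant profile has $\sigma=1/(n-1)$, so $w_{\min}\gg\sqrt{\bar w}\ln^{25}n$ suffices.
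\item {\em Perturbed graphs.} Start from any graph and flip each pair with probability $p\le1/2$, where $np\gg\ln^{50}n$. Again use a constant profile. Arbitrary deterministic shifts were beyond the method of \cite{ll}; see Remark 2.7 there.
\item {\em Band matrices.} Let $p_{ij}=1/2$ for $0<|i-j|\le w$, where $\ln^{50}n\ll w\le n$. Cut $[n]$ into intervals of lengths between $w/3$ and $w$, and put $q_{ij}=1/2$ within intervals. Then $\sigma=O(1/w)$.
\end{itemize}
Our method gives no useful lower bound on eigenvalue gaps, and it does not cover the Laplacian of $G$.

In Section 2 we state a theorem on random symmetric matrices and deduce Theorems \ref{t1} and \ref{t2} from it. Section 3 shows that certain arithmetically structured vectors are very unlikely to satisfy the eigenvalue equations. Section 4 passes to an extremal principal submatrix, proves a unique continuation property there, and builds a structured vector from a repeated eigenvalue. The link between repeated eigenvalues, minors and Littlewood--Offord theory is due to Tao and Vu \cite{tv}. The comparison with lazy sums comes from Hal\'asz \cite{hal} and Kahn--Koml\'os--Szemer\'edi \cite{kks}, and the decoupling of quadratic forms from Costello--Tao--Vu \cite{ctv}.

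\section{Repeated eigenvalues of random symmetric matrices}
Let $K\ge10\ln n$ be an integer and put $\beta=K^{-3}$. We fix
\begin{itemize}
\item a graph $\Gamma$ on $[n]$ with minimum degree $d\ge K^{45}$ and maximum degree at most $Kd$;
\item a real symmetric $n\times n$ matrix $M$.
\end{itemize}
Each edge $ij$ of $\Gamma$ carries an independent fair coin $\xi_{ij}=\xi_{ji}\in\{0,1\}$. Set $\xi_{ij}=0$ otherwise, and let $B=M+(\xi_{ij})$.

Neighborhoods $\Gamma(j)$, edge counts $e(\cdot,\cdot)$, and degree sums $\vol(\cdot)$ refer to $\Gamma$. We write $B[U,U']$ for submatrices, $B[U]=B[U,U]$, and $m_\lambda(U)=\dim\ker(B[U]-\lambda)$. Vectors are extended by zero when needed. Throughout, $n$ exceeds an absolute constant, so $K$ is large too.

If a set $I$ has at most $m_\lambda(I)-2$ outside neighbors, then $\lambda$ is a repeated eigenvalue of the whole graph. We need an approximate form of this situation. An {\em obstruction for $\lambda$ of size $s$} is a pair of disjoint sets $I,J$ with $|I|=s\ge1$, such that $\Gamma[I]$ has maximum degree at most $K^{16}$ and
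\begin{equation}\label{obs}
e(I,J)\ge(1-\beta)\vol(I),\qquad |J|\le m_\lambda(I)+\beta|I|.
\end{equation}

\begin{theorem}\label{t4}
Let $\Lambda\subseteq\R$. Suppose that for every $s\ge1$, the probability that some $\lambda\in\Lambda$ has an obstruction of size $s$ is at most $e^{-3Ks}$. Then the probability that $B$ has a repeated eigenvalue in $\Lambda$ is at most $e^{-K}$.
\end{theorem}

The next lemma brings edge-independent random graphs into this setting.

\begin{lemma}\label{reduce}
Let $Q$ be a profile of $G$ with parameters $\delta,R,\sigma$, and let $\max\{2R,10\ln n\}\le K\le\delta^{1/45}$. There are a random graph $\Gamma$ and a random $0$-$1$ matrix $M$ such that, given $(\Gamma,M)$, the matrix $A$ is distributed as $B$. If $Q=\bar A$, then $M=0$. With probability at least $1-e^{-K}$, the graph $\Gamma$ satisfies the degree assumptions above, and all disjoint $I,J$ with $e(I,J)\ge(1-\beta)\vol(I)>0$ satisfy
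\begin{equation}\label{hof}
|I|\le\big(\sigma+O(K^{-2})\big)|J|.
\end{equation}
\end{lemma}
\pf Put $ij$ into $\Gamma$ with probability $2q_{ij}$. If $ij\notin\Gamma$, let $M_{ij}=1$ with probability $(p_{ij}-q_{ij})/(1-2q_{ij})$. All other entries of $M$ are $0$. This gives the first two claims.

Let $t_i$ be the row sums of $Q$. By Chernoff's inequality, all degrees $d_i$ of $\Gamma$ lie in $(1\pm\beta)2t_i$, except with probability $2n\exp(-\beta^2\delta/2)$. The matrix Bernstein inequality \cite{tropp} gives
$$\Pr\big(\|A(\Gamma)-2Q\|>\beta\delta\big)\le2n\exp\big(-\beta^2\delta/(5R)\big).$$
These two probabilities have sum less than $e^{-K}$. Outside the two events the degree assumptions hold, and with $\mu=\sigma/R\le1$ we have
$$x^{\top}A(\Gamma)x\ge-(\mu+3\beta)\sum_id_ix_i^2\qquad(x\in\R^n).$$
Take $a=\vol(I)/\vol(J)\le2$ and $x={\bf 1}_I-a{\bf 1}_J$. Then $\sum_i d_ix_i^2=(1+a)\vol(I)$, while
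\begin{align*}
x^{\top}A(\Gamma)x&\le\beta\vol(I)-2a\,e(I,J)+a^2\big(\vol(J)-e(I,J)\big)\\
&\le\big(9\beta-a(1+a)\big)\vol(I).
\end{align*}
Hence $a\le\mu+12\beta$. Since $|I|/|J|\le(1+3\beta)Ra$, we get \eqref{hof}. \done

\noindent{\bf Proof of Theorem \ref{t1}:} Use Lemma \ref{reduce} with $K=\lfloor\delta^{1/45}\rfloor$, and condition on a pair $(\Gamma,M)$ satisfying its conclusion. By \eqref{obs} and \eqref{hof}, an obstruction for $\lambda$ has $m_\lambda(I)>0$ and
$$1\le |I|/m_\lambda(I)\le\sigma+O(1/K)<\sigma+\delta^{-1/50}.$$
This remains true if $M$ is replaced by $M_0+M$. In case (b) there are therefore no obstructions, and we apply Theorem \ref{t4} with $\Lambda=\R$.

For (a), all conjugates of $\lambda$ have the same multiplicity in the integer matrix $A[I]$. So the degree of $\lambda$ is at most $|I|/m_\lambda(I)$. We let $\Lambda$ consist of the real algebraic numbers of degree at least $\sigma+\delta^{-1/50}$. In both cases the failure probability is at most $2e^{-K}\le\exp(-\delta^{1/50})$. \done

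\noindent{\bf Proof of Theorem \ref{t2}:} For (b), take $Q=\bar A$ and $K=\lceil10(R+\ln n)\rceil$. As above, an obstruction forces $\lambda$ to be an eigenvalue of $A[I]$. Since $M=0$, this gives $|\lambda|\le K^{16}<(R+\ln n)^{17}$, and Theorem \ref{t4} applies.

For (a), take $Q=\varepsilon\bar A$ and $K=\lceil10\ln n\rceil$. Now $\sigma\le R=1+o(1/K)$. By \eqref{obs} and \eqref{hof}, an obstruction of size $s$ satisfies
$$r:={\rm rank}(A[I]-\lambda)\le\varepsilon s/(100K).$$
Let ${\mathcal O}_s$ be the event that this inequality holds for some $\lambda\ne0$ and some $I$ of size $s$. We bound its unconditional probability.

Since $\lambda\neq0$, the independence number of $G[I]$ is at most $r$; in particular $r\ge1$. A symmetric matrix of rank $r$ has a non-singular principal $r\times r$ submatrix. Add one vertex of $I$ to its index set to get a set $I'$. Then $\lambda$ is an eigenvalue of $A[I']$, and $A[I]$ is determined by $\lambda$ and the rows indexed by $I'$. By Tur\'an's theorem, $G[I\setminus I']$ has at least $40Ks/\varepsilon$ edges. So for given $I$, $I'$, and rows indexed by $I'$, there are at most $n$ possible graphs $G[I\setminus I']$, each of probability at most $(1-\varepsilon)^{40Ks/\varepsilon}$. Therefore
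$$\Pr({\mathcal O}_s)\le(2n)^s\,n\,e^{-40Ks}\le e^{-30Ks}.$$
By Markov's inequality, almost surely $\Pr({\mathcal O}_s\mid\Gamma,M)\le e^{-3Ks}$ for all $s$. Apply Theorem \ref{t4} with $\Lambda=\R\setminus\{0\}$. \done

\section{Lemmas for structured vectors}
We begin with a substitute for the union bound over a variety. We use B\'ezout's inequality \cite{heintz}: if the degree of a complex affine algebraic set is defined as the sum of the degrees of its irreducible components, then $\deg(\X\cap\Y)\le\deg\X\cdot\deg\Y$. All probability spaces below are finite, and an empty supremum is $0$.

\begin{lemma}\label{expose}
Let $\X$ be an irreducible affine variety. Let $\Y_1,\ldots,\Y_\ell$, with $\ell\le n$, be random algebraic sets adapted to a filtration $({\mathcal F}_l)$, each defined by polynomials of degree at most $2n$. Let $\rho_l\colon\X\to[\alpha,1]$, with $\alpha>0$, be deterministic functions such that $\Pr(x\in\Y_l\mid{\mathcal F}_{l-1})\le\rho_l(x)$. For an integer $c\ge0$, let $\X_c$ be the union of the components of $\X\cap\Y_1\cap\cdots\cap\Y_\ell$ of codimension at most $c$ in $\X$. Then
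$$\E\Big(\sup_{x\in\X_c}\prod_{l}\rho_l(x)^{-1}\Big)\le(4n^2/\alpha)^c\deg\X .$$
\end{lemma}
\pf We prove the bound $(2n(\ell+1)/\alpha)^c\deg\X$ by induction on $\ell$. The case $\ell=0$ is clear. For $\ell\ge1$, apply the induction hypothesis to $\Y_2,\ldots,\Y_\ell$ given ${\mathcal F}_1$.

The event $\X\subseteq\Y_1$ has probability at most $\inf\rho_1$, which cancels the first factor of the product. So it contributes at most $(2n\ell/\alpha)^c\deg\X$.

Otherwise some polynomial defining $\Y_1$ cuts $\X$ in components of codimension one and total degree at most $2n\deg\X$. If $c=0$, this case contributes nothing. If $c\ge1$, we apply the hypothesis to each component with $c-1$, and get a contribution of at most $\alpha^{-1}(2n\ell/\alpha)^{c-1}\,2n\deg\X$. Finally, $\ell^c+\ell^{c-1}\le(\ell+1)^c$. \done

Markov's inequality gives the following special case.

\begin{corollary}\label{linear}
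Suppose that $\X$ is a linear space and the $\Y_l$ are independent. Call $x\in\X$ {\em $\alpha$-spread} if $\Pr(x\in\Y_l)\le\alpha$ for all $l$. Then $\X_c$ contains an $\alpha$-spread point with probability at most $(4n^2)^c\alpha^{\ell-c}$.
\end{corollary}

Put $\kappa=200$ and $\eta=1/(8\kappa^2)$. A {\em lazy sign} equals $0$ with probability $1-\eta$, and each of $\pm1$ with probability $\eta/2$. Part (a) of the next lemma is a version of the inequality in \cite{hal,kks}.

\begin{lemma}\label{lazy}
Let $a_1,a_2,\ldots$ be finitely many vectors in a real vector space, $s$ of them non-zero. For independent fair coins $\xi_i$ and lazy signs $y_i$, let $\rho=\max_z\Pr(\sum\xi_ia_i=z)$ and $\nu=\Pr(\sum y_ia_i=0)$. Then
\begin{enumerate}
\item[(a)] $\rho\le\nu$ and $\rho\le\nu/\kappa+e^{-2\eta s}$;
\item[(b)] $\Pr(\sum_{i<j}y_ia_i=a_j)\ge\nu/2$ for all but at most $(2/\eta)\ln(1/\nu)$ indices $j$.
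\end{enumerate}
\end{lemma}
\pf The dual of the group generated by the $a_i$ is a torus. Let $\mu$ be its Haar probability measure, and put $\varphi(\theta)=(\sum_i\sin^2\pi\theta(a_i))^{1/2}$. Fourier inversion gives
$$\rho\le\int\prod_i|\cos\pi\theta(a_i)|\,d\mu,\qquad
\nu=\int\prod_i\big(1-2\eta\sin^2\pi\theta(a_i)\big)\,d\mu .$$
Hence $\rho\le\nu$, $\rho\le\int e^{-\varphi^2/2}d\mu$, and $\nu\ge\int e^{-\varphi^2/(2\kappa^2)}d\mu$.

The function $\varphi$ is subadditive, and $\int\varphi^2d\mu=s/2$. For $0<x<x_0:=\sqrt{s/2}/\kappa$ we thus have $\mu(\varphi\le\kappa x)<1$. Kneser's inequality \cite{kneser} states that $\mu(U+U')\ge\min\{1,\mu(U)+\mu(U')\}$ for non-empty compact sets. It yields $\mu(\varphi\le x)\le\mu(\varphi\le\kappa x)/\kappa$. Therefore
$$\rho\le\int_0^\infty xe^{-x^2/2}\mu(\varphi\le x)\,dx\le\nu/\kappa+e^{-x_0^2/2},$$
which proves (a).

For (b), let $\nu_j$ be the law of $\sum_{i<j}y_ia_i$. It is symmetric and has non-negative Fourier transform, so
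$$\nu_{j+1}(0)=(1-\eta)\nu_j(0)+\eta\nu_j(a_j)\le\nu_j(0).$$
Whenever $\nu_j(a_j)<\nu/2$, we get $\nu_{j+1}(0)\le e^{-\eta/2}\nu_j(0)$. \done

A {\em ladder} is a subgraph of $\Gamma$ whose vertex set $Z_0\neq\emptyset$ is split into $K^5$ numbered levels, so that in this subgraph each vertex has between $K^{12}-K^7$ and $D:=K^{12}+K^7$ neighbors in every level. Write $N=|Z_0|$. Then $N\ge K^{17}/2$, and double counting shows that each level has at most $2N/K^5$ vertices.

\begin{lemma}\label{ladder}
Every subgraph of $\Gamma$ with minimum degree at least $K^{40}$ contains a ladder.
\end{lemma}
\pf Pyber \cite{pyber} proved that a graph with $n'\ge2$ vertices and at least $32k^2n'\log_2n'$ edges has a $k$-regular subgraph. Take $k=K^{17}$ and assign levels uniformly at random. By Chernoff's inequality this fails with probability at most $2nK^5e^{-K^2/3}<1$. \done

Fix a ladder, and order its vertices so that lower levels come first. An edge of the ladder from $l$ to a vertex $j$ in the next level is an {\em arc} $l\to j$. Let $\Gamma^+(l)$ and $\Gamma^-(j)$ be the out- and in-neighborhoods. For a scalar or vector valued function $u$ on $Z_0$, define
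$$\rho_l(u)=\max_z\Pr\Big(\sum_{j\in\Gamma^+(l)}\xi_{lj}u_j=z\Big),\qquad
\bar\rho_l(u)=\max\{\rho_l(u),e^{-4K^3}\}.$$
For $a,b\in\C^2$ let $a\wedge b$ be their determinant, and let $u\wedge u_l$ be the function $j\mapsto u_j\wedge u_l$. We call $u\colon Z_0\to\R^2$ {\em structured} if
\begin{itemize}
\item[(S1)] every non-trivial linear combination of the two coordinates of $u$ has at most $2K^5$ zeros in each $\Gamma^+(l)$ and each $\Gamma^-(j)$;
\item[(S2)] each $\Gamma^-(j)$ contains at most $2K^5$ vertices $l$ with $\rho_l(u\wedge u_l)<e^{-K^3}$.
\end{itemize}

A structured function can be guessed, one vertex at a time, with a relatively good chance of success. For an arc $l\to j$, let $s_{lj}$ be the random linear form $\sum y_iu_i$, where $i$ runs over the vertices of $\Gamma^+(l)$ preceding $j$ and the $y_i$ are fresh lazy signs. A random {\em scheme} gives each vertex $j$, independently, one of the following three rules with equal probability. On the first level only the third rule is used.
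\begin{enumerate}
\item Pick $l\in\Gamma^-(j)$ uniformly, and require $u_j=s_{lj}$.
\item Pick $l,l'\in\Gamma^-(j)$ uniformly and independently, and require
$$u_l\wedge u_{l'}\ne0,\qquad(u_j-s_{lj})\wedge u_l=(u_j-s_{l'j})\wedge u_{l'}=0.$$
\item Leave $u_j$ free.
\end{enumerate}
Let $f$ be the number of free vertices. Rules 1 and 2 express $u_j$ as a rational function of earlier values. Hence the functions $Z_0\to\C^2$ obeying a given scheme form a set isomorphic to a Zariski open subset of $\C^{2f}$. This set is also open in the zero set of at most $2N$ polynomials of degree at most two. So, if it is non-empty, its closure is an irreducible variety of dimension $2f$ and degree at most $4^N$.

\begin{lemma}\label{guess}
If $u$ is structured, then, averaging over the scheme,
$$\E\big({\bf 1}\{u\mbox{ obeys the scheme}\}\,e^{-10K^3f}\big)\ge10^N\prod_{l\in Z_0}\bar\rho_l(u).$$
\end{lemma}
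\pf Let $p_j$ and $p'_j$ be the probabilities that $u$ obeys a random rule of type 1 and of type 2 at $j$; both are $0$ on the first level. The expectation is at least $\prod_j\frac13(p_j+p'_j+e^{-10K^3})$.

Let $\nu^{(l)}$ be the quantity $\nu$ of Lemma \ref{lazy} for $(u_j)_{j\in\Gamma^+(l)}$, and put $a_l=\max\{\nu^{(l)},e^{-3K^3}\}$. Call an arc $l\to j$ {\em bad} if either
\begin{itemize}
\item $\nu^{(l)}\ge e^{-3K^3}$ and $\Pr(s_{lj}=u_j)<\nu^{(l)}/2$, or
\item $\rho_l(u\wedge u_l)\ge e^{-K^3}$ and $\Pr\big((u_j-s_{lj})\wedge u_l=0\big)<e^{-K^3}/2$.
\end{itemize}
Other arcs are {\em good}. By Lemma \ref{lazy}, at most $8K^3/\eta\le K^4$ bad arcs leave each vertex. Call $j$ {\em typical} if it is not on the first level and at most $K^9$ bad arcs enter it. All but $3N/K^5$ vertices are typical.

Let $j$ be typical. By (S2), at least $K^{12}/2$ good arcs $l\to j$ have $\rho_l(u\wedge u_l)\ge e^{-K^3}$. By (S1), two of them have $u_l\wedge u_{l'}\ne0$. Hence
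$$p'_j\ge D^{-2}e^{-2K^3}/4\ge e^{-3K^3}.$$
Also $p_j\ge D^{-1}\sum_{l\to j}\Pr(s_{lj}=u_j)$. Define $b_j$ so that exactly $D-b_j$ good arcs enter $j$. The inequality between arithmetic and geometric means gives
$$p_j+p'_j\ge\frac1D\Big(\sum_{l\to j\ {\rm good}}\frac{a_l}2+b_je^{-3K^3}\Big)\ge\frac12\,e^{-3K^3b_j/D}\prod_{l\to j}a_l^{1/D}.$$
The sum of $b_j$ over typical $j$ is at most $3K^7N$. For the other vertices we use the term $e^{-10K^3}$. Since out-degrees are at most $D$ and $a_l\le1$, the expectation is at least $6^{-N}e^{-o(N)}\prod_la_l$.

By Lemma \ref{lazy}(a), $a_l\ge\bar\rho_l(u)$ for every $l$. If $l$ is not on the last level, (S1) gives at least $K^{12}/2$ non-zero values in $\Gamma^+(l)$, and so $a_l\ge100\bar\rho_l(u)$. As $100/6>10$, the lemma follows. \done

Now let $Z_0\subseteq W\subseteq[n]$ and $O=W\setminus Z_0$. For real $\lambda$, write $H=B[W]-\lambda$ and
$${\mathcal K}_\lambda=H[Z_0,O]\,\ker H[O]\subseteq\R^{Z_0}.$$
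A superscript $+$ denotes the Moore--Penrose inverse.

\begin{lemma}\label{count}
Condition on all coins except those on the arcs. With probability at least $1-2^{-N}$, there is no pair $\lambda\in\R$, $u\colon W\to\R^2$ such that $\dim{\mathcal K}_\lambda\le11N/K^4$, the restriction $u|_{Z_0}$ is structured, and $Hu$ is supported on a set $\Sigma\subseteq Z_0$ with $|\Sigma|\le30K$.
\end{lemma}
\pf For such a pair, eliminating $u|_O$ gives
\begin{equation}\label{schur}
\big(H[Z_0]-H[Z_0,O]H[O]^+H[O,Z_0]\big)\,u|_{Z_0}=z,\qquad z\in({\mathcal K}_\lambda+\R^\Sigma)^2 .
\end{equation}
We fix $\Sigma$. We also either fix $\lambda$ as one of the eigenvalues of $B[O]$ satisfying the dimension bound, or keep $\lambda$ as a variable outside the spectrum of $B[O]$, where ${\mathcal K}_\lambda=0$. This makes $e^{o(N)}$ cases. When $\lambda$ is a variable, we multiply \eqref{schur} by $\det H[O]$. In every case, row $l$ of \eqref{schur} defines an algebraic set $\Y_l$ by two polynomials of degree at most $2n$.

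Fix a satisfiable scheme. Let $\X$ be the product of its variety with the complexified space of $z$, and with the $\lambda$-line if $\lambda$ is a variable. Then
$$\deg\X\le4^N,\qquad\dim\X\le2f+22N/K^4+60K+1 .$$
At step $l$, reveal the coins on the arcs leaving $l$. The set $\Y_l$ involves only these and earlier coins. So a point lies in $\Y_l$ with conditional probability at most $\bar\rho_l(u)$. If $\lambda$ is a variable, we use the trivial bound $1$ at points with $\det H[O]=0$.

Let $\Phi$ be the supremum of $\prod_l\bar\rho_l(u)^{-1}$ over the pairs in the statement that obey the scheme. Lemma \ref{expose}, with $\alpha=e^{-4K^3}$ and $c=\dim\X$, gives
$$\E(\Phi)\le4^Ne^{o(N)}e^{10K^3f}.$$
If a pair as in the statement exists, Lemma \ref{guess} shows that the average of $e^{-10K^3f}\Phi$ over schemes is at least $10^N$. By Markov's inequality this has probability at most $(2/5)^Ne^{o(N)}\le2^{-N}$. \done

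\section{Proof of Theorem \ref{t4}}
Assume that the conclusion fails. By Chernoff's inequality for a random set of density $\beta/4$, we can fix $V_*\subseteq[n]$ that contains a fraction between $\beta/8$ and $\beta/2$ of every neighborhood $\Gamma(j)$. For $X\subseteq V_*$ define
$$\pi(X,k)=\Pr\big(m_\lambda([n]\setminus X)\ge k\mbox{ for some }\lambda\in\Lambda\big).$$
Choose $X\subseteq V_*$ and an integer $m\ge0$ that maximize $\pi(X,m)\exp(Km-K^{-4}|X|)$. This choice is deterministic. Put
$$P=\pi(X,m),\qquad W=[n]\setminus X,\qquad Y=V_*\setminus X .$$
Since $\pi(\emptyset,2)>e^{-K}$, the maximum exceeds $e^K$. Hence
\begin{equation}\label{basic}
m\ge2,\qquad P\ge e^{-Km},\qquad|X|\le K^5m .
\end{equation}
Maximality also gives, for all $L\subseteq Y$ and all real $k$,
\begin{equation}\label{max}
\pi(X\cup L,k)\le P\exp\big(K(m-k)+K^{-4}|L|\big).
\end{equation}

Call $\lambda\in\Lambda$ {\em critical} if $m_\lambda(W)\ge m$. For such $\lambda$ we write $H=B[W]-\lambda$ and $E=\ker H$, and $S$ for the union of the supports of the vectors in $E$. The space of restrictions of these vectors to a set $L$ is $E|_L$. An event is {\em negligible} if its probability is $o(P)$. We will show that outside a negligible event no $\lambda$ is critical, which contradicts the definition of $P$.

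We first consider one column $x=B[W-j,j]$, where $j\in W$. Suppose that a set $\Omega$ of values of $x$ is attached to each $\lambda$ and each value of $B[W-j]$. Write $\Pr_j(\Omega)$ for its probability under the coins at $j$. Then
\begin{equation}\label{one}
\Pr\big(x\in\Omega\mbox{ and }{\textstyle\Pr_j}(\Omega)<\alpha\mbox{ for some critical }\lambda\big)\le ne^{2K}\alpha P .
\end{equation}
Indeed, by interlacing a critical $\lambda$ has $m_\lambda(W-j)\ge m-1\ge1$. Given $B[W-j]$, at most $n$ numbers in $\Lambda$ have this property. The probability that there is at least one is at most $\pi(X,m-2)\le e^{2K}P$.

\begin{lemma}\label{local}
Outside a negligible event, $\dim E|_{\Gamma(j)}\le5K$ for every critical $\lambda$ and every $j\in S\cup Y$.
\end{lemma}
\pf Let $E'=\ker H[W-j]$ and $x=B[W-j,j]$. If $x$ is not orthogonal to $E'$, then every vector of $E$ vanishes at $j$ and $E=E'\cap x^\perp$. This is impossible for $j\in S$. For $j\in Y$ it implies $m_\lambda(W-j)\ge m+1$, and by \eqref{max} the union of these events over $j\in Y$ is negligible.

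So we may assume $x\perp E'$. This condition has $\Pr_j$-probability at most $2^{-r}$, where $r=\dim E'|_{\Gamma(j)}$, because it determines $r$ of the coins from the others. By \eqref{one} with $\alpha=e^{-3K}$, outside a negligible event $r\le3K/\ln2$ for all these $j$. Finally, the vectors of $E$ vanishing at $j$ lie in $E'$, so $\dim E|_{\Gamma(j)}\le r+1$. \done

The hypothesis on obstructions is used only in the next lemma.

\begin{lemma}\label{large}
Outside a negligible event, $|S|\ge K^{14}m$ for every critical $\lambda$.
\end{lemma}
\pf Suppose $|S|<K^{14}m$. Let $E_I$ be the space of vectors of $E$ supported on $I$. Choose $I\subseteq S$ maximizing $\dim E_I-|I|/(2K^{14})$. The maximum is at least $m/2$, so $s:=|I|\ge m/2$. For every $I'\subseteq I$,
\begin{equation}\label{dense}
\dim E_I|_{I'}=\dim E_I-\dim E_{I\setminus I'}\ge|I'|/(2K^{14}).
\end{equation}
By Lemma \ref{local}, the degrees of $\Gamma[I]$ are therefore at most $10K^{15}\le K^{16}$.

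Let $J_0$ be the set of vertices of $W\setminus I$ with a neighbor in $I$. Let $J\subseteq J_0$ consist of those with at least $K^{20}$ neighbors in $I$. We claim that outside a negligible event
\begin{equation}\label{J}
|J_0|\le2K^2s,\qquad|J|\le m_\lambda(I)+\beta s .
\end{equation}
Choose $v\in E_I$ generically, so that every $\{0,\pm1\}$-vector orthogonal to $v$ is orthogonal to $E_I$. If $\dim E_I|_{\Gamma(l)}\ge r$, then $v$ has $r$ coordinates in $\Gamma(l)$ with distinct subset sums. By \eqref{dense}, $v$ is thus a $\frac12$-spread solution of the equations $B[l,I]v=0$, $l\in J_0$. It is a $2^{-K^5}$-spread solution of those with $l\in J$.

Now fix $I$, condition on $B[I]$, and fix an eigenvalue $\lambda$ of $B[I]$. Apply Corollary \ref{linear} to each of the two systems, with $\X=\ker H[I]$ and $c=m_\lambda(I)\le s$. It shows that \eqref{J} fails with probability at most
$$\sum_{s\ge m/2}n^s\cdot2n\,(4n^2)^s\,2^{-K^2s}=o(e^{-Km}).$$
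By \eqref{basic}, the claim follows.

At most $\frac\beta2\vol(I)$ edges go from $I$ to $X$, and at most $2K^{22}s$ go to $J_0\setminus J$. Edges inside $I$ contribute at most $K^{16}s$ to $\vol(I)$. Since $d\ge K^{45}$, the pair $(I,J)$ is an obstruction of size at least $m/2$. By hypothesis this has probability at most $2e^{-3Km/2}=o(P)$. \done

Call $u\in\R^W$ a {\em near-solution} if $Hu$ has at most $30K$ non-zero coordinates. We next show that a near-solution rarely vanishes close to its support.

\begin{lemma}\label{zeros}
Fix $L\subseteq Y$ and integers $g\ge1$ and $1\le t\le n$. Put $\alpha=\min\{1/2,t^{-1/2}\}$. Consider the event that some critical $\lambda$ with $\dim E|_L\le5Kg$ has a near-solution $u$ which vanishes on $L$, although each vertex of $L$ has at least $t$ neighbors in $\supp(u)$. Its probability is at most
$$P\exp(K^3g+K^{-4}|L|)\,\alpha^{|L|}.$$
\end{lemma}
\pf Put $U=W\setminus L$. Fix $\Sigma=\supp(Hu)$ and $k=m_\lambda(U)$, for which there are $e^{O(K^2)}$ choices. The vectors of $E$ vanishing on $L$ form a space $E_0$ of dimension at least $m-5Kg$. So $k\ge m-5Kg$. Set
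$$c=k-m+5Kg+30K+1 .$$
Condition on $B[U]$. The equations $B[l,U]u=0$, for $l\in L\setminus\Sigma$, are independent. Erd\H{o}s's Littlewood--Offord inequality \cite{erdos} says that a sum $\sum\xi_ia_i$ with at least $t$ non-zero coefficients has no atom larger than $\alpha$. So $u$ is an $\alpha$-spread solution.

If $k\ge1$, fix one of at most $n$ values of $\lambda$. Let $\X$ be the space of $u\in\C^U$ with $H[U]u$ supported on $\Sigma$. Its dimension is at most $k+30K$. The solutions form a subspace containing $E_0$, so their codimension is at most $c$.

If $k=0$, then $u$ is a non-zero multiple of ${\rm adj}(B[U]-\lambda)z$ for some $z$ supported on $\Sigma\cap U$. Let $\X$ be the space of pairs $(\lambda,z)$. Its dimension is at most $c$, and the equations have degree at most $2n$ in $(\lambda,z)$.

Since $4n^2/\alpha\le e^K$, in both cases Corollary \ref{linear} bounds the conditional probability by $ne^{Kc}\alpha^{|L|-30K}$. The relevant values of $B[U]$ have probability at most $\pi(X\cup L,k)$. When we multiply by \eqref{max}, the factor $e^{K(k-m)}$ cancels. The result is $P\exp(O(K^2g)+K^{-4}|L|)\alpha^{|L|}$. \done

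Call $Z\subseteq Y$ {\em expanding} if $|Z|\ge2$ and
$$e(Z',Z\setminus Z')\ge K^{-5}d\,|Z'|\qquad\mbox{whenever }Z'\subseteq Z,\ |Z'|\le|Z|/2 .$$
Fix a maximal family of disjoint expanding sets, and call its members {\em pieces}. A piece has minimum degree at least $K^{40}$. By Lemma \ref{ladder} we can fix a ladder in each piece.

\begin{lemma}\label{meet}
Outside a negligible event, $S$ meets a piece for every critical $\lambda$.
\end{lemma}
\pf Put $d_*=\beta d/8$. Let $S_0$ be the set of vertices with more than $d_*/2$ neighbors in $X$. By \eqref{basic}, $|S_0|\le16K^4|X|\le16K^9m$.

Let $j\in S\setminus S_0$. Then $a:=|\Gamma(j)\cap Y|\ge d_*/2$. At most $2^{a/2}$ subsets $L$ of $\Gamma(j)\cap Y$ have $|L|\ge0.9a$. Apply Lemmas \ref{local} and \ref{zeros} to these sets, with $g=t=1$ and a vector of $E$ whose support is $S$. Summing over $L$ and $j$, we see that outside a negligible event every $j\in S\setminus S_0$ has at least $d_*/20$ neighbors in $S_*:=S\cap Y$.

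By Lemma \ref{large}, it follows that $|S_*|\ge(|S|-|S_0|)/(160K^4)>2|S_0|$. Hence $S_*$ spans at least $d_*|S_*|/80$ edges.

A set with no expanding subset can be split repeatedly along sparse cuts. Charging each cut to its smaller side shows that it spans at most $K^{-5}d\log_2n<d_*/80$ edges per vertex. So $S_*$ contains an expanding set, which meets a piece by maximality. \done

We can now prove unique continuation.

\begin{lemma}\label{uc}
Outside a negligible event, the following holds for every critical $\lambda$, every piece $Z$, and every near-solution $u$ with $u|_Z\ne0$. The vector $u$ has at most $2K^5$ zeros in each in- or out-neighborhood of the ladder in $Z$.
\end{lemma}
\pf Call a zero of $u$ {\em heavy} if it has at least $K^{15}$ neighbors in $\supp(u)$, and {\em light} otherwise. We use Lemma \ref{zeros} twice. In both cases Lemma \ref{local} supplies the bound on $\dim E|_L$.

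First let $F$ be one of the sets $\Gamma(j)\cap Z$, $\Gamma^+(j)$, $\Gamma^-(j)$, where $j$ lies in a piece $Z$. There are at most $3n$ such sets. For $\ell\ge K^{-7}|F|$, the number of $\ell$-subsets of $F$ is at most $(eK^7)^\ell$. Taking $g=1$ and $t=K^{15}$, we see that the probability of $\ell$ heavy zeros in $F$ is at most $Pe^{K^3}2^{-\ell}$. So outside a negligible event, every near-solution has
\begin{equation}\label{heavy}
\mbox{at most }\max\{K^{-7}|F|,K^4\}\mbox{ heavy zeros in each }F .
\end{equation}
This bound is at most $K^{-6}d$ for $F=\Gamma(j)\cap Z$, and at most $2K^5$ for $F=\Gamma^{\pm}(j)$.

Next let $Z'=\supp(u)\cap Z$ and $g=|Z'|\ge1$. Let $L$ be the set of vertices in $Z\setminus Z'$ with a neighbor in $Z'$. There are at most $n^g$ choices for $Z'$, and $Z'$ determines $Z$ and $L$. Taking $t=1$, we see that outside a negligible event $|L|\le K^4|Z'|$.

Counting edges to heavy and light zeros separately, we obtain
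$$e(Z',Z\setminus Z')\le(K^{-6}d+K^{19})|Z'|<K^{-5}d\,|Z'| .$$
Thus $|Z'|>|Z|/2$, and the set $Z''$ of light zeros in $Z$ has size less than $|Z|/2$. Each vertex of $Z''$ has at most $K^{15}+K^{-6}d<K^{-5}d$ neighbors in $Z\setminus Z''$. Since $Z$ is expanding, $Z''$ is empty. So all zeros in $Z$ are heavy, and \eqref{heavy} gives the lemma. \done

\noindent{\bf Proof of Theorem \ref{t4}:} We discard the negligible events above, and a few more as they arise. Let $\lambda$ be critical. Let $Z$ be a piece meeting $S$, with ladder on $Z_0$, and put $N=|Z_0|$ and $O=W\setminus Z_0$. We will construct a pair of the kind excluded by Lemma \ref{count}.

\medskip\noindent{\em Step 1: the space ${\mathcal K}_\lambda$ is small.} The neighborhoods of the vertices of one level cover $Z_0$. By Lemma \ref{local}, $\dim E|_{Z_0}\le10N/K^4$. This gives the first inequality in
\begin{equation}\label{outside}
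m-10N/K^4\le m_\lambda(O)\le m+N/K^4 .
\end{equation}
By \eqref{max}, the second fails with probability at most $P\exp(-N/K^3+N/K^4)$. This is negligible even after summing over the pieces. The kernel of $H[Z_0,O]$ on $\ker H[O]$ consists of the vectors of $E$ that vanish on $Z_0$. Hence
$$\dim{\mathcal K}_\lambda=m_\lambda(O)-\dim E+\dim E|_{Z_0}\le11N/K^4 .$$
Choose $Z_1\subseteq Z_0$ of size $\dim{\mathcal K}_\lambda$ such that no non-zero vector of ${\mathcal K}_\lambda$ vanishes on $Z_1$. If $u$ vanishes on $Z_0$ and $Hu$ vanishes on $O$, then $Hu\in{\mathcal K}_\lambda$. Therefore
\begin{equation}\label{nonzero}
\emptyset\ne\supp(Hu)\subseteq Z_0\setminus Z_1\quad\mbox{implies}\quad u|_{Z_0}\ne0 .
\end{equation}

\medskip\noindent{\em Step 2: decoupling at one vertex.} The ladder has at least $K^{12}N/2$ arcs. At most $22DN/K^4$ of them meet $Z_1$. By Lemma \ref{uc}, applied to a vector of $E$ with support $S$, at most $2K^5N$ of them start outside $S$. So some $i\in S\cap Z_0\setminus Z_1$ has $20K$ out-neighbors outside $Z_1$. Split these into sets $C,C'$ of size $10K$ each.

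Let $H'=H[W-i]$. Since $i\in S$, the column $B[W-i,i]$ belongs to
$$\Omega=\{x\in{\rm range}(H')\colon\ x^{\top}H'^+x=M_{ii}-\lambda\}.$$
By \eqref{one}, summed over $i$, we may assume $\Pr_i(\Omega)\ge e^{-3K}$. Fix values for the coins from $i$ to vertices outside $C\cup C'$ so that this lower bound persists. Then $\Omega$ defines a bipartite graph of density at least $e^{-3K}$ between $\{0,1\}^C$ and $\{0,1\}^{C'}$.

With $q=2^{10K}$, this graph has more than $2q^{3/2}$ edges. By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{kst}, two points $y^0,y^1$ on the first side have three common neighbors $z^0,z^1,z^2$. Put
$$h^0=y^1-y^0,\qquad h^1=z^1-z^0,\qquad h^2=z^2-z^0 .$$
These vectors lie in ${\rm range}(H')$. They are linearly independent, because no three vertices of a cube are collinear. Taking second differences of the quadratic form gives
\begin{equation}\label{orth}
(h^0)^{\top}H'^+h^1=(h^0)^{\top}H'^+h^2=0 .
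\end{equation}

Let $u^a=H'^+h^a$ for $a=0,1,2$, with $u^a_i=0$, and let $u=(u^1,u^2)$. The vector $Hu^a$ agrees with $h^a$ outside $i$. So it is supported on $\Sigma=C\cup C'\cup\{i\}\subseteq Z_0\setminus Z_1$. By \eqref{nonzero}, Lemma \ref{uc} applies to every non-trivial combination of $u^0,u^1,u^2$. In particular, $u$ satisfies (S1), and $u^0$ has at most $2K^5$ zeros in each $\Gamma^-(j)$.

\medskip\noindent{\em Step 3: property (S2).} Let $l\in Z_0$ have $u^0_l\ne0$; then $l\ne i$. Consider all pairs $(v,h)$ with $v\in\R^W$ and $h\in{\rm span}(h^1,h^2)$ such that
$$v_i=v_l=0,\qquad h^0\cdot v=0,\qquad(Hv)_j=h_j\ \mbox{ for }j\ne i,l .$$
Given $i,h^0,h^1,h^2$, the set of these pairs depends only on $\lambda$ and $B[W-l]$. Let $\Omega'$ be the set of values of column $l$ for which all these pairs also satisfy $(Hv)_l=h_l$.

The actual column lies in $\Omega'$. Indeed, $H'v-h$ is supported on $\{l\}$, we have $u^0_l\ne0$, and by \eqref{orth}
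$$u^0\cdot(H'v-h)=h^0\cdot v-(h^0)^{\top}H'^+h=0 .$$
Each $h^a$ is a $\{0,\pm1\}$-vector with at most $10K$ non-zero entries. So there are only $e^{O(K^2)}$ possible tuples $(i,l,h^0,h^1,h^2)$. Apply \eqref{one} to all of them with $\alpha=e^{-K^3}$. Outside a negligible event we get $\Pr_l(\Omega')\ge e^{-K^3}$.

The vector $v=u\wedge u_l$ is a combination of $u^1$ and $u^2$ that vanishes at $i$ and $l$. By \eqref{orth} it is orthogonal to $h^0$, so it occurs in one of the pairs. Thus, for this fixed $v$, the sum $\sum_j\xi_{lj}v_j$ has an atom of size at least $e^{-K^3}$. Dropping independent terms cannot decrease the largest atom. Hence $\rho_l(u\wedge u_l)\ge e^{-K^3}$. Together with the bound on the zeros of $u^0$, this proves (S2).

\medskip\noindent{\em Step 4: conclusion.} Outside a negligible event, a critical $\lambda$ produces a piece for which the event excluded in Lemma \ref{count} occurs and \eqref{outside} holds. The event that some $\lambda\in\Lambda$ has $m_\lambda(O)\ge m-10N/K^4$ depends only on $B[O]$. By \eqref{max}, its probability is at most $Pe^{o(N)}$. Lemma \ref{count} now gives
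$$P\le o(P)+\sum_{\rm pieces}Pe^{o(N)}2^{-N}=o(P),$$
since there are at most $n$ pieces and $N\ge K^{17}/2$. This contradiction proves Theorem \ref{t4}. \done

\end{document}
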